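\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\sh}{\mathit{sh}}
\newcommand{\mush}{\mu\mathit{sh}}
\newcommand{\ms}{\mathit{ss}}
\newcommand{\inthom}{\mathcal{H}om}
\newcommand{\Sh}{\mathfrak{Sh}_\emptyset}
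\newcommand{\Hom}{\operatorname{Hom}}

\title{A short proof of sheaf quantization in Liouville manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nadler and Shende that compact exact Lagrangians
define microsheaves on the core of a Weinstein manifold, and that the category of such
microsheaves is independent of the primitive. The proof needs no isotropicity hypothesis,
and so applies to every Liouville domain.
\end{abstract}

\maketitle
\thispagestyle{empty}

{\scriptsize \tableofcontents}

\section{Introduction}

An exact Lagrangian submanifold is an object of the Fukaya category almost by definition.
In the microlocal theory of sheaves \cite{KS}, the corresponding statement is a theorem. Microsupports
are conic and most exact Lagrangians are not, so a Lagrangian must first be pushed down by the Liouville flow,
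and one must show that nothing is lost in the limit. For cotangent bundles, sheaves attached to
compact exact Lagrangians were constructed by Guillermou \cite{Gu}. For Weinstein manifolds this
was done by Nadler and Shende \cite{NS}, who also proved that the ambient category is invariant
under deformation. Their work underlies the comparison with wrapped Fukaya categories in \cite{GPS}.

The purpose of this article is to give a simpler proof of their main theorem. The simplification also removes its
hypotheses on the core.

\vspace{2mm}

Let us recall the setting. Fix a stable, compactly generated, symmetric monoidal $\infty$-category $\cC$ of
coefficients. A contact manifold with a Maslov datum carries a sheaf of categories $\mush$, whose
sections are called microsheaves \cite{Sh,NS}. We write $\mush_X$ for the subsheaf of objects supported in $X$.
An exact symplectic manifold $(W,\lambda)$ has the contactization
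$$V=(W\times\R_z,\ dz-\lambda).$$
When $W$ is a Liouville domain, $\Sh(W,\lambda)$ denotes the category of microsheaves on $V$ whose support
lies in $W\times 0$ and avoids the boundary.

\begin{theorem}\label{thm:main}
Let $(W,\lambda)$ be any Liouville domain, equipped with Maslov data.
\begin{enumerate}
\item {\bf Lagrangian objects.} A smooth compact exact Lagrangian $L\subset W$ with secondary Maslov data
determines a fully faithful functor $Loc(L)\hookrightarrow \Sh(W,\lambda)$.
\item {\bf Invariance.} If $(W,\lambda'=\lambda+df)$ is also a Liouville domain, then there is an equivalence
$\Sh(W,\lambda)\simeq\Sh(W,\lambda')$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Thm.~1.3]{NS}. There the forms are assumed `sufficiently Weinstein', a condition
of tameness and isotropicity on their cores, and the functor in (2) is shown to be an equivalence
when they are joined by a sufficiently Weinstein homotopy. W.~Li removed the condition on the homotopy;
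see the footnote to that theorem. The possibility of relaxing the condition on the cores is raised at the end of
\cite[\S8]{NS}. Theorem \ref{thm:main} covers, for instance, the non-Weinstein domains of \cite{McD}.
\end{remark}

We deduce both parts from one statement about families. Let $B=\R^m$, and regard $V\times T^*B$ as the
contactization of $W\times T^*B$. Subsets of $B$ are placed in the zero section of $T^*B$.
A \emph{box} is a product of nonempty open intervals.

\begin{definition}
A \emph{family} over $B$ is a subset $Z\subset V\times T^*B$ which is proper over $B$, projects injectively to
$W\times B$, and has relatively compact image in $W$. We write $\cM_Z$ for the pushforward of $\mush_Z$ to $B$.
\end{definition}

\begin{theorem}\label{thm:families}
Let $W$ be an exact symplectic manifold without boundary, equipped with Maslov data, and let $Z$ be a family over $B$.
\begin{enumerate}
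\item For every box $O\subset B$, the restriction $\cM_Z(B)\to\cM_Z(O)$ is fully faithful.
\item Suppose that $B=B_0\times\R_s$, and that the part of $Z$ over $\{s\le0\}$ is $Z_0\times(-\infty,0]$ for a family $Z_0$ over $B_0$.
Then the restriction $\cM_Z(B)\to\cM_Z(\{s>0\})$ is an equivalence.
\end{enumerate}
\end{theorem}

Three observations make the proof short.

First, to represent microsheaves by sheaves one needs, at some point, a finite front projection.
We arrange this by the choice of embedding rather than by a hypothesis on $Z$. We embed $W$ in $T^*W$ as the graph of $\lambda$,
and thicken by a Legendrian disk on which one coordinate $r$ has a unique minimum. At that minimum, the front
projection of \emph{any} family is injective. The other level sets of $r$ are closed spheres, so no collars or caps are needed.

Second, constancy of Hom in a gapped family is immediate after a small Reeb pushoff of the target, and a
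sheaf is the limit of its pushoffs (Lemma \ref{lem:gap}). Together with an elementary extension lemma,
this replaces \cite[\S\S2--5]{NS}, and requires no form of constructibility.

Third, Theorem \ref{thm:families} only asserts properties of restriction functors. Such properties descend along fiber bundles
with no coherences to check, which disposes of general Maslov data.

\vspace{2mm}

Several ingredients come from earlier work. Doubling along a cusp is due to Guillermou \cite{Gu}, and was developed
for tame singular Legendrians in \cite{NS,KL,Li,LNS}. Our Section \ref{sec:anti} follows the outline of \cite[\S7]{NS}:
cut off at the cusp, then propagate by \cite{GKS}. Thickening is due to Shende \cite{Sh}, and the passage to a bundle on which a polarization
exists is from \cite[\S10]{NS}. Working in a cotangent bundle of a space over $W$ goes back to Tamarkin \cite{Ta2}.
The graph of $\lambda$, together with a bundle of Legendrian unknots over a smooth Lagrangian, is used by Fredrich
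\cite{Fr} to construct generating families. The pushoff maps are Tamarkin's \cite{Ta1,GS}, and their use in
noncharacteristic arguments is familiar from \cite{Zh,Kuo}. Li, Nadler and Shende \cite{LNS} express quantization as a
pair of restriction functors, as we do, and a deformation in $W\times T^*\R$ is already used for invariance in \cite[\S9.2]{NS}.
To our knowledge, all earlier versions of Theorem \ref{thm:main} assume isotropic cores.

From \cite{NS} we use only the construction of $\mush$, without which the theorem cannot be stated. It enters through
the three formal properties listed in Section \ref{sec:mush}. We do not treat the variant with stops, and we do not compare our functors with those of \cite{NS}.

\vspace{2mm}
{\bf Sheaf conventions.}
We write $\sh(Q)$ for $\cC$-valued sheaves on a manifold $Q$, and $\ms(\cF)\subset T^*Q$ for the microsupport. Its nonzero part defines
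$\ms^\infty(\cF)\subset S^*Q$, and $\sh_X(Q)$ consists of the sheaves with $\ms^\infty(\cF)\subset X$.
As in \cite{NS}, results of \cite{KS,GKS} are used with coefficients in $\cC$; for the foundations see \cite{RS,JT,Vo,Kuo}.
We use the following estimates freely \cite[\S5.4]{KS}.
\begin{itemize}
\item If $f$ is proper on the support of $\cF$, then every covector in $\ms(f_*\cF)$ pulls back at some point into $\ms(\cF)$.
For a closed embedding, $\ms(f_*\cF)$ consists of all covectors restricting into $\ms(\cF)$.
\item If $\ms(\cF)\cap\ms(\cG)$ lies in the zero section, then $\ms\,\inthom(\cF,\cG)\subset\ms(\cG)-\ms(\cF)$.
If $\ms(\cF)\cap-\ms(\cG)$ does, then $\ms(\cF\otimes\cG)\subset\ms(\cF)+\ms(\cG)$.
\item A sheaf on $Q\times\R$ is pulled back from $Q$ if and only if its microsupport annihilates the $\R$ direction.
\end{itemize}
We identify $J^1M$ with the part of $S^*(M\times\R_z)$ on which the coefficient of $dz$ is positive.

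Sheaves of categories take values in the $\infty$-category of all $\infty$-categories. On locally closed subsets of manifolds,
they inherit three facts from sheaves of spaces \cite[Chap.~7]{HTT}, \cite[\S A.2]{HA}.
Equivalences can be checked on stalks. Sections over a compact set are the colimit of sections over its neighborhoods, so proper base change holds.
Finally, pulling back to the product with a box does not change global sections; we call this \emph{homotopy invariance}.

A \emph{twist} on a space is a $Pic(\cC)$-torsor $\kappa$. It can be used to reglue a sheaf $\cA$ of $\cC$-linear categories,
giving a sheaf $\cA^\kappa$ locally equivalent to $\cA$. In particular there are twisted sheaves, to which all local statements about sheaves apply.

\section{Families of sheaves}

Let $N=M\times\R_z$. In this section, sheaves may be twisted by a fixed twist pulled back from $M$.

\subsection{Gapped families}

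Let $P$ be a manifold, and let $T_t$ denote translation of $z$ by $t$. We call $X\subset J^1M\times T^*P$ \emph{gapped} if, for some $t_0>0$,
its image in $J^1M\times P$ is disjoint from its own translate by $T_t$ whenever $0<t<t_0$.

\begin{lemma}\label{lem:gap}
Let $X$ be gapped and $\cF,\cG\in\sh_X(N\times P)$. If $\pi:N\times P\to P$ is proper on the support of $\cF$,
then $\pi_*\inthom(\cF,\cG)$ is locally constant.
\end{lemma}
\begin{proof}
Let $0<t<t_0$. Every nonzero covector in $\ms(\cF)$ or $\ms(T_t\cG)$ has nonzero $T^*N$ component. By gappedness, two such covectors
at the same point, one from each set, have different $T^*N$ components. Hence
$\ms\,\inthom(\cF,T_t\cG)\subset\ms(T_t\cG)-\ms(\cF)$, and this set contains no nonzero covector pulled back from $P$.
So $\pi_*\inthom(\cF,T_t\cG)$ is locally constant.

The coefficient of $dz$ is nonnegative on $\ms(\cG)$. By \cite[Prop.~5.2.3]{KS}, this means that $\cG$ is pulled back from the topology whose open sets
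are stable under decreasing $z$, and $\cG(O\times(z_1,z_2))=\cG(O\times(-\infty,z_2))$ for open $O\subset M\times P$.
Restriction from $(-\infty,z_2)$ to $(-\infty,z_2-t)$ thus gives compatible maps $\cG\to T_t\cG$, and the sheaf axiom gives
$\cG=\lim_{t\to0^+}T_t\cG$. Therefore
$$\pi_*\inthom(\cF,\cG)=\lim_{t\to0^+}\pi_*\inthom(\cF,T_t\cG).$$
A sheaf on $P$ is locally constant exactly when its restriction maps between nested open balls are isomorphisms, and this condition is closed under limits.
\end{proof}

\subsection{Extension by nearby cycles}

Let $Q$ be a manifold, and write $(\xi,\sigma)$ for covectors on $Q\times\R_s$.

\begin{lemma}\label{lem:extend}
Let $X\subset S^*(Q\times\R)$ be closed. Suppose its part over $\{s\le0\}$ is $X_0\times(-\infty,0]$, with $\sigma=0$, for some $X_0\subset S^*Q$.
Let $j:Q\times\R_{>0}\to Q\times\R$ be the inclusion and $\ell(x,s)=(x,\max(s,0))$.
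Then for $\cF\in\sh_X(Q\times\R_{>0})$, the extension $\overline\cF=\ell^*j_*\cF$ lies in $\sh_X(Q\times\R)$.
\end{lemma}
\begin{proof}
Let $\hat X$ and $\hat X_0$ be the cones on $X$ and $X_0$, zero sections included. By \cite[Thm.~6.3.1]{KS}, a covector in $\ms(j_*\cF)$ over $s=0$
is a limit of covectors $(\xi_i,\sigma_i+c_i)$ with $(\xi_i,\sigma_i)\in\ms(\cF)$ and $c_i\ge0$. The same holds for $j_!\cF$ with $c_i\le0$.
The $\xi_i$ are bounded, and $\hat X$ is a closed cone on which $\sigma=0$ over $s=0$. So $\sigma_i\to0$. Thus, over $s=0$,
$$\ms(j_*\cF)\subset\hat X_0\times\{\sigma\ge0\},\qquad \ms(j_!\cF)\subset\hat X_0\times\{\sigma\le0\}.$$
The cone of $j_!\cF\to j_*\cF$ is the pushforward of $\cF_0=(j_*\cF)|_{s=0}$, so $\ms(\cF_0)\subset\hat X_0$. This proves the claim over $s<0$.
Over $s=0$, use the exact triangles
$$j_!\cF\to\overline\cF\to\cF_0\boxtimes1_{(-\infty,0]},\qquad \cF_0\boxtimes1_{(-\infty,0)}\to\overline\cF\to j_*\cF.$$
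The first gives $\ms(\overline\cF)\subset\hat X_0\times\{\sigma\le0\}$ there, and the second gives $\sigma\ge0$.
\end{proof}

\subsection{Contact isotopies}\label{sec:isotopy}

Let $\phi_r:(V_1,\alpha_1)\to(V_2,\alpha_2)$ be a smooth family of local contactomorphisms, with $r$ in an open interval $I$.
On $V_1\times I$ we have $\phi^*\alpha_2=g\alpha_1+h\,dr$ for some functions $g>0$ and $h$. For any manifold $B$, the formula
\begin{equation}\label{eq:lift}
\tilde\phi(v;b,\beta;r,\rho)=(\phi_r(v);b,g\beta;r,g\rho+h)
\end{equation}
defines a local contactomorphism $V_1\times T^*(B\times I)\to V_2\times T^*(B\times I)$ for the forms $\alpha_i-\beta\,db-\rho\,dr$.
This \emph{lift} is compatible with composition.

\begin{lemma}\label{lem:gks}
Let $\phi_r$ be a compactly supported contact isotopy of $J^1M$ with $\phi_{r_0}=\mathrm{id}$. Let $X_0\subset J^1M\times T^*B$ be proper over $B$,
and put $X=\tilde\phi(X_0\times I)$. After shrinking $I$ around $r_0$, the sheaf of categories $O\mapsto\sh_X(N\times O)$ on $B\times I$ is pulled back from $B$.
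\end{lemma}
\begin{proof}
This is a form of the main theorem of \cite{GKS}. By \cite[Thm.~3.7, Prop.~3.2]{GKS}, there is a sheaf $\cK$ on $N\times N\times I$
which restricts at $r_0$ to the constant sheaf on the diagonal, and whose nonzero microsupport is the movie of the graph of $\phi_r$.
Its support is proper over $N\times I$ for both projections. It is invertible under convolution relative to $I$, with inverse the kernel for $\phi_r^{-1}$.

Convolution with $\cK$ is then an autoequivalence of $\sh(N\times O)$, compatible with restriction in $O$. By the tensor and pushforward estimates,
it carries $\sh_{X_0\times I}$ into $\sh_X$, and its inverse does the reverse. For $X_0\times I$ the claim is the third estimate in our conventions.

It remains to allow a twist. The sheaf $\cK$ is locally constant away from the front of its microsupport, and vanishes off the diagonal at $r_0$.
So after shrinking $I$, it and its inverse are supported in as small a tubular neighborhood of the diagonal as we wish.
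Near the diagonals of $N^2$ and $N^3$, the pullbacks of the twist from the various factors are compatibly identified. The same convolutions therefore
act on twisted sheaves, and remain inverse.
\end{proof}

\section{Microsheaves}\label{sec:mush}

The sheaf $\mush$ is constructed in \cite{Sh} and \cite[\S\S9.1, 10]{NS}; see also \cite[\S4]{CKNS}.
A Maslov datum is a null-homotopy of a certain map to $B^2Pic(\cC)$ determined by the contact distribution. A stable polarization provides one, and
when Maslov data exist they form a torsor under twists. We use the following properties of the construction. All identifications respect supports.

\begin{enumerate}
\item[(M1)] On $S^*Q$, with the datum given by the fibers, $\mush$ is the sheafification of
$U\mapsto\sh(Q)/\sh_{S^*Q\setminus U}(Q)$.
\item[(M2)] The formation of $\mush$ commutes with open contact embeddings which respect Maslov data. Changing the datum by a twist $\kappa$ replaces $\mush$ by $\mush^\kappa$.
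\item[(M3)] On $V\times T^*\R^l$, with the product datum, $\mush_{V\times\R^l}$ is the pullback of $\mush_V$.
\end{enumerate}

Let $(W,\lambda)$ and $(W',\lambda')$ be exact symplectic, with contactizations $V$ and $V'$.
A \emph{framed thickening} of $W$ in $W'$ is a coisotropic submanifold $Y\subset W'$ with a submersion $q:Y\to W$, such that $\ker dq$ is a trivial bundle
and $\lambda'|_Y=q^*\lambda+dg$ for a function $g$. We embed $Y\times\R$ in $V'$ by $(y,z)\mapsto(y,z+g(y))$, and also write $q$ for its projection to $V$.

\begin{lemma}\label{lem:thick}
For any Maslov data on $V$ and $V'$, there is a twist $\kappa$ on $Y\times\R$ and an equivalence $q^*\mush_V\simeq\mush^\kappa_{Y\times\R}$ respecting supports.
\end{lemma}
\begin{proof}
Choose an embedding $e:Y\to\R^l$. The normal bundle of $(q,e):Y\to W\times\R^l$ is a complement to $\ker dq$ in a trivial bundle, so it becomes trivial after increasing $l$.
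Hence $(q,e)$ extends to an open embedding $Y\times\R^{l'}\to W\times\R^l$ over $W$.

Now $Y\times\R^{l'}$ is coisotropic both in $W\times T^*\R^l$ and in $W'\times T^*\R^{l'}$, with the same induced two-form.
By Gotay's uniqueness theorem \cite{Go}, its identity map extends to a symplectomorphism of tubular neighborhoods. The two primitives differ by $dg$ on $Y\times\R^{l'}$,
and so by an exact form on the neighborhoods. The symplectomorphism therefore lifts to the contactizations.
Apply (M2) to this lift and (M3) on both sides, then restrict to $0\in\R^{l'}$.
\end{proof}

\section{Antimicrolocalization}\label{sec:anti}

In this section and the next, $W$ is as in Theorem \ref{thm:families}, has dimension $2n$, and \emph{$TW$ is trivial as a symplectic vector bundle}.
We fix a family $Z$ over $B$, and represent $\cM_Z$ by sheaves.

\subsection{The embedding}

The section $\lambda:W\to T^*W$ pulls the canonical one-form back to $\lambda$, so it is a symplectic embedding. Let $\nu$ be its symplectic normal bundle.
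The cotangent fibers are Lagrangian and transverse to the image, hence also to $\nu$. They are therefore the graph of an antisymplectic isomorphism $TW\to\nu$, and $\nu$ is trivial.

By the symplectic neighborhood theorem, a tubular neighborhood $U$ of $W\times0$ in $W\times T^*\R^n$ embeds in $T^*W$, extending $\lambda$.
The two primitives agree on $W\times0$, so they differ by the differential of a function vanishing there. Shifting $z$ by this function gives an open embedding
$$U\times\R\subset J^1W$$
which preserves contact forms and commutes with translation in $z$. We write $(y,\eta)$ for the coordinates on $T^*\R^n$.

Let $D\subset J^1(\R^n_y\times\R_r)$ be the disk parametrized by $(y,u)\in\R^n\times\R$ through
$$r=|y|^2+u^2,\qquad \eta=-2uy,\qquad \rho=u,\qquad z=\tfrac23u^3.$$
One checks that $dz=\eta\,dy+\rho\,dr$, so $D$ is Legendrian. Its Lagrangian projection $\overline D$ is embedded. It has no points over $r<0$ and one point over $r=0$.
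For $r>0$, forgetting $\rho$ on the level set of $r$ gives an embedded Legendrian sphere $S_r\subset J^1\R^n$. Two distinct points of $S_r$ with the same $(y,\eta)$
have $y=0$ and $u=\pm\sqrt r$, so their $z$ coordinates differ by $\frac43r^{3/2}$.

Consider $W\times T^*B\times\overline D$. Over each $w\in W$, replace $\overline D$ by a concentric disk small enough that $(w,y,\eta)\in U$.
The result $Y$ is a framed thickening of $W\times T^*B$ in $T^*(W\times B\times\R_r)$.
The cotangent projection $Y\to W$ is a homotopy equivalence, so the twist $\kappa$ of Lemma \ref{lem:thick} is pulled back from the base $W$.
\emph{All sheaves and microsheaves in this model will be twisted by $\kappa$}, which we omit from the notation.

Since $Z$ has relatively compact image in $W$, there is an $\epsilon>0$ such that $Y$ contains the disk $\{r\le\epsilon\}$ over this image. Put
$$N=W\times\R_z,\qquad E=(-\infty,\epsilon),\qquad Q=N\times B\times E,$$
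and let
$$X=Z\times(D\cap\{r<\epsilon\})\subset J^1W\times T^*(B\times E)\subset S^*Q,$$
where the $z$ coordinates of the two factors are added. By Lemma \ref{lem:thick}, $\mush_X$ is the pullback of $\mush_Z$.
The set $X$ is proper over $B\times E$ and empty over $r<0$. Its part over $r=0$ is $Z$, and this projects \emph{injectively} to $W\times B$.

Let $\sh_{X,0}$ be the sheaf of categories on $Q$ whose objects have $\ms^\infty\subset X$ and vanish where $r<0$.
Such an object is locally constant off the front of $X$. In particular, if it is defined on a segment in the $r$ direction which starts in $\{r<0\}$ and misses the front,
then it vanishes on that segment. We refer to this as \emph{vanishing along segments}.

\subsection{Local antimicrolocalization}

\begin{lemma}\label{lem:local}
Let $p\in X$ lie over $r=0$, with front projection $x=(w,z_0,b,0)$. Then microlocalization $(\sh_{X,0})_x\to(\mush_X)_p$ is an equivalence.
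\end{lemma}
\begin{proof}
Among germs of sheaves at $x$, let $\cN$ consist of those with $p\notin\ms^\infty$, and $\cA$ of those whose microsupport lies in $X$ near $p$.
Put $\cA_0=(\sh_{X,0})_x$. By (M1), $\mush_p$ is the quotient of all germs by $\cN$, and $(\mush_X)_p$ is the full subcategory on the objects of $\cA$.
Since $p$ is the only point of $X$ over $x$, an object of $\cA_0\cap\cN$ is locally constant. It vanishes for $r<0$, so $\cA_0\cap\cN=0$.

We claim that every $\cF\in\cA$ receives a map from some $\cF_0\in\cA_0$ with cone in $\cN$.
Recall the refined cutoff \cite[Prop.~6.1.4]{KS}. Let $\gamma\subset T_x^*Q$ be a proper closed convex cone whose interior $\gamma^\circ$ contains $\gamma\cap\ms(\cF)\setminus0$.
Then there is a map $\cF_1\to\cF$ whose cone has no microsupport in $\gamma^\circ$, and $\ms(\cF_1)\cap T^*_xQ\subset\gamma^\circ\cup0$.
Take for $\gamma$ a narrow cone around $p$. Then $\ms^\infty(\cF_1)$ has at most the point $p$ over $x$. As microsupports are closed,
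over a small neighborhood of $x$ it is confined to a neighborhood of $p$ in which it agrees with $\ms^\infty(\cF)$. So $\ms^\infty(\cF_1)\subset X$ near $x$.

Say this holds on $O\times\{|z-z_0|<2\delta\}$, where $O$ is a neighborhood of $(w,b,0)$ in $W\times B\times E$. The only point of $X$ over $(w,b,0)$ is $p$.
So after shrinking $O$, the front of $X$ over $O$ lies in $\{|z-z_0|<\delta/2\}$. Let $\pi:O\times\{|z-z_0|<\delta\}\to O$ be the projection.
Every nonzero covector in the microsupport of $\cF_1\otimes1_{\{|z-z_0|<\delta\}}$ has a nonzero $dz$ component, so $\pi_!\cF_1$ is locally constant. Put
$$\cF_0=\mathrm{fib}(\cF_1\to\pi^!\pi_!\cF_1).$$
It differs from $\cF_1$ by a locally constant sheaf. Over $r<0$ the sheaf $\cF_1$ is locally constant, so the displayed map is an isomorphism there and $\cF_0$ vanishes.
This proves the claim, and with it essential surjectivity.

Now let $\varphi:\cF\to\cG$ be a map with $\cF\in\cA_0$ and $\cG\in\cN$. Apply the claim to $\mathrm{fib}(\varphi)\in\cA$. The composite
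$\cF_0\to\mathrm{fib}(\varphi)\to\cF$ has cone in $\cA_0\cap\cN=0$, so it is an isomorphism and $\varphi=0$. Thus $\cA_0$ is left orthogonal to $\cN$,
and embeds fully faithfully in the quotient.
\end{proof}

\subsection{Propagation in $r$}

Let $\cS$ be the pushforward of $\sh_{X,0}$ to $B\times E$.

\begin{lemma}\label{lem:propagate}
Near any point $(b_0,r_0)$ with $r_0>0$, the sheaf $\cS$ is pulled back from $B$.
\end{lemma}
\begin{proof}
For $r$ in a small interval $I$ around $r_0$, choose a smooth family of Weinstein neighborhoods of the immersed Lagrangian projections of the $S_r$.
Lift them to contactizations and take the product with $W$. This gives local contactomorphisms
$$J_r:W\times T^*_{<\delta}S^n\times\R\to W\times T^*\R^n\times\R$$
which preserve contact forms. On $V\times S^n$, the map $J_r$ is the parametrization of $S_r$, with $z$ coordinates added.
Since $D$ is Legendrian, formula \eqref{eq:lift} shows that $\tilde J(Z\times S^n\times I)$ is the part of $X$ over $I$.

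Let $Z_b\subset V$ be the projection of the fiber of $Z$ over $b$. It is compact and injects into $W$, and $S_{r_0}$ is embedded. So $J_{r_0}$ is injective on $Z_{b_0}\times S^n$.
After shrinking $I$, all $J_r$ therefore embed a fixed neighborhood of this set into $U\times\R\subset J^1W$. By contact isotopy extension,
there is a compactly supported contact isotopy $\phi_r$ of $J^1W$ with $\phi_{r_0}=\mathrm{id}$ and $\phi_rJ_{r_0}=J_r$ on a smaller neighborhood.
That neighborhood contains $Z_b\times S^n$ for $b$ near $b_0$. So near $(b_0,r_0)$ we have $X=\tilde\phi\big((Z\times S_{r_0})\times I\big)$, and Lemma \ref{lem:gks} applies.
\end{proof}

\begin{proposition}\label{prop:anti}
For open $O\subset B$, microlocalizing and then restricting to $r=0$ gives an equivalence
$$\sh_{X,0}(N\times O\times E)\xrightarrow{\ \sim\ }\cM_Z(O),$$
compatible with restriction in $O$.
\end{proposition}
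\begin{proof}
We first check that $\cS|_{B\times0}\to\cM_Z$ is an equivalence on the stalk at $b$. Let $K\subset N$ be the front of $X$ over $(b,0)$.
It is compact, and the fiber of $Z$ over $b$ maps homeomorphically onto it. Let $N'$ be an open neighborhood of $K$.
Over a small box $O'\ni(b,0)$, the front of $X$ lies in a fixed compact subset of $N'$. By vanishing along segments, the restriction
$\sh_{X,0}(N\times O')\to\sh_{X,0}(N'\times O')$ is an equivalence, with inverse the extension by zero. Hence $\cS_{(b,0)}$ is the category of sections of $\sh_{X,0}$ over $K$.
On the other hand, $(\cM_Z)_b$ is the category of sections of $\mush_X$ over the fiber of $Z$. These agree by Lemma \ref{lem:local}.

Next fix $0<r_1<\epsilon$. By Lemma \ref{lem:propagate}, $\cS$ is locally constant on $b\times(0,r_1]$, so its sections over $b\times[0,r_1]$ agree with its stalk at $(b,0)$.
By proper base change, the pushforward of $\cS|_{B\times[0,r_1]}$ to $B$ is thus $\cS|_{B\times0}\simeq\cM_Z$.
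Since $\cS$ is zero over $r<0$, the result follows by taking the limit as $r_1\to\epsilon$.
\end{proof}

\section{Specialization of microsheaves}\label{sec:specialization}

\begin{proposition}\label{prop:framed}
Theorem \ref{thm:families} holds when $TW$ is trivial as a symplectic vector bundle.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:anti}, we may work with $\sh_{X,0}$.

(1) Let $\cF,\cG\in\sh_{X,0}(Q)$, and let $\pi:Q\to B\times E$ be the projection. By vanishing along segments, $\pi$ is proper on the support of $\cF$.
Since $\cF$ vanishes for $r<0$ and $dr\notin\ms(\cF)$, its stalks along $r=0$ vanish too. So $\cF$ is extended by zero from $\{r>0\}$, and
$$\Hom_{N\times O\times E}(\cF,\cG)=\Gamma\big(O\times(0,\epsilon),\ \pi_*\inthom(\cF,\cG)\big)$$
for every box $O\subset B$, including $B$ itself. The image of $X$ in $J^1W\times B\times E$ has fiber $Z_b\times S_r$ over $(b,r)$. As $Z_b$ injects into $W$,
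two distinct points of this fiber which differ only in $z$ are at distance $\frac43r^{3/2}$. So $X$ is gapped over $\{r>r_1\}$ for each $r_1>0$.
By Lemma \ref{lem:gap}, $\pi_*\inthom(\cF,\cG)$ is locally constant on $B\times(0,\epsilon)$. Its sections over $O\times(0,\epsilon)$ are therefore independent of the box $O$.

(2) The set $X$ is closed in $S^*Q$, and over $\{s\le0\}$ it is the product of $Z_0\times D$ with $(-\infty,0]$. Lemma \ref{lem:extend} extends any object over $\{s>0\}$ to all $s$,
and the extension still vanishes for $r<0$. So the restriction is essentially surjective. It is fully faithful by (1).
\end{proof}

\section{Quantization and invariance}

We now deduce Theorem \ref{thm:main} from Theorem \ref{thm:families}, whose proof is completed in the next section.
Here $W$ denotes the interior of the Liouville domain. For $0<a\le1$, let $v_a:W\to W$ be the Liouville flow at time $\log a$, so that $v_a^*\lambda=a\lambda$.
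The core $\frc=\bigcap_av_a(W)$ is compact and invariant, and $v_a(w)$ approaches it uniformly as $a\to0$. We identify $\frc$ with $\frc\times0\subset V$.

\subsection{Cones}

Fix a smooth function $a:\R_{>0}\to(0,1]$ with $a(s)=s^2$ near $0$ and $a(s)=1$ for $s\ge1$.
The lift \eqref{eq:lift} of the contact embeddings $(w,z)\mapsto(v_{a(s)}w,a(s)z)$ is
$$\Phi(w,z;b,\beta;s,\sigma)=(v_aw,\ az;\ b,\ a\beta;\ s,\ a\sigma+a'z).$$
It is an open contact embedding of $V\times T^*(B\times\R_{>0})$ into itself, and is the identity over $s>1$.
The twist by which it changes the Maslov datum is trivial over $s>1$, and hence trivial. So $\Phi^*\mush\simeq\mush$ by (M2).

\begin{lemma}\label{lem:conic}
$\Sh(W,\lambda)=\mush_\frc(V)$.
\end{lemma}
\begin{proof}
Let a microsheaf have compact support $K\subset W\times0$. Pull it back to $V\times\R_{>0}$ using (M3), transport it by $\Phi$, and extend by zero.
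The result has support $\{(v_{a(s)}w,0;s,0):w\in K\}$, which again lies in $V\times\R_{>0}$. By (M3) and homotopy invariance, it is pulled back from $V$.
Hence $v_aK=K$ for all $a$, and $K\subset\frc$. The reverse inclusion of categories is clear.
\end{proof}

For a family $Z$ over $B$, define its \emph{cone}
$$CZ=\Phi(Z\times\R_{>0})\ \cup\ \big(\frc\times B\times(-\infty,0]\big)\ \subset V\times T^*(B\times\R).$$
It injects into $W\times B\times\R$ because each $v_a$ is injective. As $s\to0$, both $a$ and $a'$ tend to $0$, so the first piece accumulates only on the second, and $CZ$ is proper over $B\times\R$.
Thus $CZ$ is a family, and it satisfies the hypothesis of Theorem \ref{thm:families}(2).

\begin{proposition}\label{prop:cone}
In the diagram of restrictions
$$\cM_Z(B)\simeq\cM_{CZ}(\{s>1\})\longleftarrow\cM_{CZ}(B\times\R)\longrightarrow\cM_{CZ}(\{s<0\})\simeq\mush_\frc(V),$$
the left arrow is an equivalence and the right arrow is fully faithful.
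\end{proposition}
\begin{proof}
The outer identifications are given by (M3) and homotopy invariance. Over $s>0$, the map $\Phi$ identifies $\mush_{CZ}$ with the pullback of $\mush_Z$.
So restriction from $\{s>0\}$ to $\{s>1\}$ is an equivalence. Now apply the two parts of Theorem \ref{thm:families}.
\end{proof}

We write $\psi_Z:\cM_Z(B)\hookrightarrow\Sh(W,\lambda)$ for the resulting functor. When $B$ is a point, $Z$ is any compact subset of $V$ which injects into $W$.

\subsection{Lagrangian objects}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
After flowing backwards for a short time, we may assume $L$ avoids the boundary. Let $\Lambda\subset V$ be the graph of a primitive of $\lambda|_L$.
A neighborhood of $\Lambda$ is contactomorphic to a neighborhood of the zero section in $J^1L$. A secondary Maslov datum is by definition a homotopy there between
the ambient datum and the one given by the fibers. By (M1) and (M2), it identifies $\mush_\Lambda$ with the usual sheaf of microsheaves on the zero section of $J^1L$.
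The latter is equivalent to local systems on $L$, through $A\mapsto A\boxtimes1_{[0,\infty)}$ \cite[Prop.~6.6.1]{KS}. We obtain the fully faithful functor
\[Loc(L)\simeq\mush_\Lambda(V)\xrightarrow{\ \psi_\Lambda\ }\Sh(W,\lambda).\qedhere\]
\end{proof}

\begin{remark}
Up to isomorphism, this functor does not depend on the primitive. A path between two primitives, constant near its ends, traces out a Legendrian family $Z\cong L\times\R$ over $\R$.
Restricting $CZ$ to the two ends identifies both functors with $\psi_Z$.
\end{remark}

\subsection{Invariance}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The map $(w,z)\mapsto(w,z-f(w))$ identifies the contactization of $\lambda'$ with $V$. It covers the identity of $W$, so it preserves the notion of family.
Let $\frc'\subset V$ be the image of the core of $\lambda'$, and let $C'$ denote cones formed using $\lambda'$. By Lemma \ref{lem:conic} and Proposition \ref{prop:cone}, we have a fully faithful functor
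$$\psi_{\frc'}:\Sh(W,\lambda')\hookrightarrow\Sh(W,\lambda).$$
We must show that it is essentially surjective.

Let $Z=C'\frc$, a family over a line whose coordinate we call $b$. It is constant equal to $\frc$ over $b>1$, and constant equal to $\frc'$ over $b<0$.
Its cone $CZ$ is a family over the $(b,s)$ plane with the following shape.
\begin{itemize}
\item Over $s>1$ it is $Z\times(1,\infty)$.
\item Over $s<0$ it is constant equal to $\frc$.
\item Over $b>1$ it is also constant equal to $\frc$, since $\frc$ is invariant and lies in $\{z=0\}$.
\item Over $b<0$ it is $C\frc'\times(-\infty,0)$.
\end{itemize}
Write $\cM=\cM_{CZ}$, and consider the restrictions
\begin{multline*}
\cM(\R^2)\to\cM(s>1)\to\cM(b>1,\,s>1)\leftarrow\cM(b>1)\\
\to\cM(b>1,\,s<0)\leftarrow\cM(s<0)\to\cM(b<0,\,s<0).
\end{multline*}
The first is an equivalence by Proposition \ref{prop:cone} for $\lambda$. By (M3), the second is $\cM_Z(\R)\to\cM_Z(b>1)$, an equivalence by the same proposition for $\lambda'$.
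The other four are equivalences because they concern constant families over boxes.

It follows in turn that the restrictions from $\cM(\R^2)$ to $\cM(b>1)$, to $\cM(s<0)$, and to $\cM(b<0,s<0)$ are equivalences.
The last of these factors through
$$\cM(b<0)\to\cM(b<0,\,s<0),$$
which is therefore essentially surjective. By (M3), this functor is $\cM_{C\frc'}(\R)\to\cM_{C\frc'}(s<0)$, the right arrow in the definition of $\psi_{\frc'}$.
\end{proof}

\section{Maslov data and descent}

It remains to remove the assumption on $TW$ from Proposition \ref{prop:framed}.

\begin{proof}[Proof of Theorem \ref{thm:families}]
Let $P\to W$ be the unitary frame bundle for a compatible almost complex structure. Let $P_k\to W$ be its $(k+1)$-fold fiber product, a principal bundle for $G=U(n)^{k+1}$.
Put $Z_k=P_k\times_WZ$, with projection $q_k:Z_k\to Z$. Locally on $Z$, the map $q_0$ has a section, which splits the \v{C}ech nerve $Z_\bullet\to Z$. Hence
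$$\mush_Z\simeq\lim_{[k]\in\Delta}q_{k*}q_k^*\mush_Z.$$
A limit of fully faithful functors is fully faithful, and a limit of equivalences is an equivalence. So it suffices to prove both assertions
for the pushforward of $q_k^*\mush_Z$ to $B$, for each $k$ separately.

Choose a connection form $A$ on $P_k$, with values in the Lie algebra $\frg$ of $G$. On $P_k\times\frg^*$, consider the one-form
$$\lambda_k=\lambda+\langle\mu,A\rangle,\qquad\mu\in\frg^*.$$
Along $\mu=0$ its differential is $d\lambda+\langle d\mu\wedge A\rangle$. This identifies the tangent bundle there with the symplectic bundle $TW\oplus(\frg\oplus\frg^*)$,
which is trivial on $P_k$. So a tubular neighborhood $W_k$ of $P_k\times0$ is an exact symplectic manifold with trivial symplectic tangent bundle. In particular it admits Maslov data.

The submanifold $P_k\times T^*B$ is a framed thickening of $W\times T^*B$ in $W_k\times T^*B$. By Lemma \ref{lem:thick}, $q_k^*\mush_Z$ is equivalent to a twist of $\mush_{Z_k}$.
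Since $W_k$ retracts onto $P_k$, we may absorb the twist into the Maslov datum of $W_k$, by (M2).
Finally, $Z_k$ is a family for $W_k$ because $G$ is compact, and it satisfies the hypothesis of part (2) whenever $Z$ does. Proposition \ref{prop:framed} now applies.
\end{proof}

\end{document}
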